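# The multiple Horn conjectures for planar networks and invertible matrices: a resolution in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Berenstein, Gurenkova and Li found necessary conditions for the multiple Horn problem for planar networks. They conjectured (A) that these conditions are sufficient, and (B) that they hold asymptotically for the singular values of $A,B,C,AB,BC,ABC$. We show that Conjecture A is false in every rank $n\ge3$, for every choice of networks. We prove Conjecture B in every rank, with the optimal rate. We also identify the limit of the multiplicative problem. It equals the planar network set exactly when $n\le2$, and it equals the set defined by their conditions exactly when $n\le3$.

## 1. Introduction

### 1.1. The problem

We consider 6-tuples $x=(\lambda,\mu,\nu,\rho,\sigma,\tau)$ of nonincreasing vectors in $\mathbb R^n$. All distances use the sup norm.

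**Matrices.** For $s>0$, let $\mathcal M_n(s)$ be the set of $x$ such that $e^{s\lambda},\dots,e^{s\tau}$ are the singular values of the *six products*
$$A,\quad B,\quad C,\quad AB,\quad BC,\quad ABC$$
for some $A,B,C\in GL_n(\mathbb C)$. Thus $\mathcal M_n(s)=s^{-1}\mathcal M_n(1)$.

**Networks.** A planar network of rank $n$ is a graph embedded in a strip and directed from left to right, with $n$ sources on the left boundary and $n$ sinks on the right. Give its edges weights in $\mathbb R\cup\{-\infty\}$. The sum of its first $k$ *tropical singular values* is defined as the largest weight of $k$ vertex-disjoint source-to-sink paths.

Let $\mathcal P(\Pi_1,\Pi_2,\Pi_3)\subset\mathbb R^{6n}$ be the set of tropical singular values of the six corresponding concatenations, as the weights vary. Let $\mathcal P_n$ be the union of these sets over all triples of rank $n$ networks.

**Hives.** Let $\Delta_n=\{\alpha\in\mathbb Z_{\ge0}^4:\alpha_0+\dots+\alpha_3=n\}$. For $f:\Delta_n\to\mathbb R$ and $\beta\in\Delta_{n-2}$, write $f_\beta(ij)=f(\beta+e_i+e_j)$. Call $f$ a *hive* if the following hold for all $\beta$.

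- **(R)** $f_\beta(ii)+f_\beta(jk)\le f_\beta(ij)+f_\beta(ik)$ for distinct $i,j,k$.
- **(T)** The maximum of $f_\beta(01)+f_\beta(23)$, $f_\beta(02)+f_\beta(13)$, $f_\beta(03)+f_\beta(12)$ is attained at least twice.

The *boundary* $\partial f$ is the 6-tuple of successive differences of $k\mapsto f((n-k)e_i+ke_j)$ along the edges
$$ij=01,\ 12,\ 23,\ 02,\ 13,\ 03,$$
in this order. Let $\mathcal T_n$ be the set of boundaries of hives.

Conditions (R) and (T) are the rhombus inequalities and tetrahedron equalities of [ABGL]. The trace equalities hold automatically for a boundary. So $\mathcal T_n$ is the set $\mathrm{mHorn}^{\rm trt}$ of that paper. Both $\mathcal T_n$ and each $\mathcal P(\Pi_1,\Pi_2,\Pi_3)$ are finite unions of closed polyhedral cones.

### 1.2. Previous results

For two factors, the matrix, network and hive problems have the same answer [Kl, KT, APS]. For three factors, [ABGL, Theorem 2.6] proves $\mathcal P_n\subseteq\mathcal T_n$. That paper also realizes by networks the part of $\mathcal T_n$ given by the octahedron recurrence. It shows that the Duistermaat–Heckman measure on $\mathcal M_n(s)$ concentrates near this part as $s\to\infty$. It then makes two conjectures.

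> **Conjecture A.** $\mathcal P(\Pi_1,\Pi_2,\Pi_3)=\mathcal T_n$ for large enough networks.
>
> **Conjecture B.** For every $\varepsilon>0$ and all large $s$, the set $\mathcal M_n(s)$ lies in the $\varepsilon$-neighbourhood of $\mathcal T_n$.

Both are proved for $n=2$ in [ABGL, Appendix A]. The authors also suggest that the network problem is the limit of the matrix problem as $s\to\infty$. To my knowledge, these questions were open for all $n\ge3$. The later paper [ACF] treats the additive problem.

### 1.3. New results

Let $\mathbb K$ be the field of germs at $T=+\infty$ of quotients of finite sums $\sum c_aT^a$, where $c_a\in\mathbb C$ and $a\in\mathbb R$. A nonzero element is asymptotic to some $cT^a$, and its *degree* is $a$. Put $\deg0=-\infty$.

The *spectrum* $\operatorname{sp}X\in\mathbb R^n$ of $X\in GL_n(\mathbb K)$ is the vector whose $k$-th partial sum is the largest degree of a $k\times k$ minor of $X$. Let $\mathcal L_n$ be the set of spectra of the six products, for $A,B,C\in GL_n(\mathbb K)$.

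**Theorem 1.** *For all $n$ we have $\mathcal P_n\subseteq\mathcal L_n\subseteq\mathcal T_n$. Moreover,*
$$\mathcal P_n=\mathcal L_n\iff n\le2,\qquad\qquad \mathcal L_n=\mathcal T_n\iff n\le3 .$$
*In particular, Conjecture A is false for every $n\ge3$.*

**Theorem 2.**

(a) *Conjecture B holds for every $n$. With $m=\binom{n+3}{3}$, every point of $\mathcal M_n(s)$ is within $m2^m/s$ of $\mathcal T_n$. For $n\ge2$, the order $1/s$ cannot be improved.*

(b) *The set $\mathcal L_n$ is a finite union of closed rational polyhedral cones. The Hausdorff distance between $\mathcal M_n(s)$ and $\mathcal L_n$ equals $\kappa_n/s$ for a finite constant $\kappa_n$.*

Thus $\mathcal M_n(s)$ converges uniformly on all of $\mathbb R^{6n}$. For $n\ge3$, its limit is not the solution set of any triple of planar networks. For $n\ge4$, the limit is not $\mathcal T_n$ either.

The strict inclusions come from two necessary conditions beyond those of [ABGL].

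**Theorem 3.**

(a) *Every point of $\mathcal L_n$, and hence of $\mathcal P_n$, is the boundary of a hive $f$ for which $\varphi(S)=\max\{f(\alpha):\operatorname{supp}\alpha\subseteq S\}$ satisfies*
$$\varphi(0)+\varphi(1)+\varphi(23)+\varphi(012)+\varphi(013)\le\varphi(01)+\varphi(02)+\varphi(03)+\varphi(12)+\varphi(13).\tag{1}$$

(b) *Every point of $\mathcal P_3$ satisfies at least one of the four inequalities*
$$\begin{aligned}\lambda_1+\mu_3+\nu_1&\le\tau_1,&\qquad\lambda_1+\sigma_3&\le\rho_1+\nu_3,\\ \nu_1+\rho_3&\le\sigma_1+\lambda_3,&\tau_3&\le\lambda_3+\mu_1+\nu_3.\end{aligned}\tag{2}$$

The basic counterexamples are $x^{(3)}\in\mathcal L_3\setminus\mathcal P_3$ and $x^{(4)}\in\mathcal T_4\setminus\mathcal L_4$:
$$x^{(3)}:\qquad\lambda=\nu=(2,0,-2),\quad\mu=\tau=(2,-1,-1),\quad\rho=\sigma=(1,1,-2);$$
$$x^{(4)}:\qquad\lambda=\rho=\sigma=(2,0,0,-2),\quad\mu=\tau=(1,0,0,-1),\quad\nu=(2,1,-1,-2).$$
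We do not claim that the conditions in Theorem 3 are sufficient.

**Sources of the methods.** The hive attached to lattices in §2 is Kamnitzer's function [Ka], which was inspired by Speyer [Sp]. The link between hives and M-concave functions is due to Brändén [Br]. Inequality (1) is Ingleton's inequality [In] for lattices. The two examples were modelled on the matroid $M(K_4)$ and the Vámos matroid. Theorem 2 applies known tools: Lorentzian polynomials [BH], error bounds for linear inequalities, and the principle that logarithmic limit sets are described by valued fields (see [Al]).

## 2. The two inclusions and Ingleton's inequality

### 2.1. Linear algebra over $\mathbb K$

Let $\mathcal O=\{a\in\mathbb K:\deg a\le0\}$. For a matrix or vector $X$, let $\|X\|$ be the largest degree of an entry. By Cauchy–Binet, spectra are invariant under left and right multiplication by $GL_n(\mathcal O)$.

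Suppose $\deg X_{11}=\|X\|$, and let $\bar X$ be the Schur complement of $X_{11}$. Row and column operations over $\mathcal O$ turn $X$ into $\operatorname{diag}(X_{11},\bar X)$, and $\|\bar X\|\le\|X\|$. Iterating, with row and column permutations, gives the Smith form
$$X\in GL_n(\mathcal O)\operatorname{diag}(T^{\operatorname{sp}X})\,GL_n(\mathcal O).$$
In particular, $\|X^{-1}\|=-(\operatorname{sp}X)_n$, and
$$\deg X_{11}=\|X\|\quad\Longrightarrow\quad\operatorname{sp}X=(\|X\|,\operatorname{sp}\bar X).\tag{3}$$

Call $X$ *totally nonnegative* (TN) if all its minors are real and nonnegative for large $T$. Let $\mathcal L_n^+\subseteq\mathcal L_n$ be the subset obtained from TN triples.

Given a weighted planar network, replace each weight $w$ by $T^w$, with $T^{-\infty}=0$, and form the path matrix. Concatenation corresponds to matrix multiplication. By Lindström's lemma, each minor is the sum of $T^{\text{weight}}$ over the vertex-disjoint path families with the prescribed endpoints. So the path matrix is TN, and its spectrum is the vector of tropical singular values. Hence
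$$\mathcal P_n\subseteq\mathcal L_n^+\subseteq\mathcal L_n.\tag{4}$$

### 2.2. The hive of four lattices

For $g=(g_0,\dots,g_3)\in GL_n(\mathbb K)^4$, put $L_i=g_i\mathcal O^n$. Let $f_g(\alpha)$ be the largest degree of a determinant with $\alpha_i$ columns taken from $L_i$, for each $i$. By multilinearity, it suffices to use columns of the $g_i$. The value is finite, because an independent set can be extended using vectors from any basis.

**Proposition 4.** *The function $f_g$ is a hive satisfying (1). Its boundary is the 6-tuple of spectra for $(A,B,C)=(g_0^{-1}g_1,\ g_1^{-1}g_2,\ g_2^{-1}g_3)$.*

*Proof.* The value $f_g((n-k)e_i+ke_j)$ equals $\deg\det g_i$ plus the largest degree of a $k\times k$ minor of $g_i^{-1}g_j$. This identifies the boundary.

Write $f=f_g$. For $U_i\in GL_n(\mathbb C)$, let $p_\alpha$ be the determinant formed by the first $\alpha_i$ columns of each $g_iU_i$. Then $\lim_{T\to\infty}T^{-f(\alpha)}p_\alpha$ is a polynomial in the entries of the $U_i$. It is nonzero at suitable permutation matrices. So for generic $U_i$ we have $\deg p_\alpha=f(\alpha)$ for all $\alpha$.

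Fix such $U_i$, and fix $\beta\in\Delta_{n-2}$. Let $[u,v]$ be the determinant formed by the first $\beta_i$ columns of each $g_iU_i$, followed by $u,v$. Let $v_i,v_i'$ be columns $\beta_i+1,\beta_i+2$ of $g_iU_i$. The Plücker relation
$$[v_0,v_1][v_2,v_3]-[v_0,v_2][v_1,v_3]+[v_0,v_3][v_1,v_2]=0$$
gives (T). The relation
$$[v_i,v_i'][v_j,v_k]=[v_i,v_j][v_i',v_k]-[v_i,v_k][v_i',v_j]$$
gives (R), since $\deg[v_i',v_l]\le f_\beta(il)$ for $l=j,k$.

For a lattice $L=h\mathcal O^n$, put $\operatorname{vol}L=\deg\det h$. This is monotone under inclusion. The Smith form diagonalizes any two lattices simultaneously. So their sum and intersection are lattices, and
$$\operatorname{vol}(L+L')+\operatorname{vol}(L\cap L')=\operatorname{vol}L+\operatorname{vol}L'.$$
Put $L_S=\sum_{i\in S}L_i$. Among the columns of the $g_i$ with $i\in S$, choose $n$ whose determinant has maximal degree. By Cramer's rule they form a basis of $L_S$. Hence $\operatorname{vol}L_S=\varphi(S)$.

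Let $Z=L_0\cap L_1$. For $j=2,3$ we have $Z+L_j\subseteq L_{0j}\cap L_{1j}$, so
$$\operatorname{vol}(Z+L_j)\le\varphi(0j)+\varphi(1j)-\varphi(01j).$$
The intersection of $Z+L_2$ and $Z+L_3$ contains $Z$, and their sum contains $L_{23}$. Therefore
$$\operatorname{vol}(Z+L_2)+\operatorname{vol}(Z+L_3)\ge\varphi(0)+\varphi(1)-\varphi(01)+\varphi(23).$$
These bounds together give (1). ∎

Taking $g=(I,A,AB,ABC)$ proves $\mathcal L_n\subseteq\mathcal T_n$ and Theorem 3(a).

## 3. Rank three

### 3.1. An obstruction for planar networks

**Proposition 5.** *Every point of $\mathcal L_3^+$ satisfies one of the inequalities (2).*

By (4), this proves Theorem 3(b).

*Proof.* Let $A,B,C\in GL_3(\mathbb K)$ be TN. For $i=1,2,3$, put
$$a_i=\|\operatorname{col}_iA\|,\qquad b_i=\deg B_{ii},\qquad c_i=\|\operatorname{row}_iC\|,$$
$$a_i'=\|\operatorname{row}_iA^{-1}\|,\qquad b_i'=\deg(B^{-1})_{ii},\qquad c_i'=\|\operatorname{col}_iC^{-1}\|.$$

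*Step 1: $b_i+b_i'\ge0$.* Let $M_{ij}$ be the minor of $B$ omitting row $i$ and column $j$. We need the classical inequality $\det B\le B_{ii}M_{ii}$. For $i=2$ it follows by expanding along the second row, which also shows $B_{22}>0$. The Desnanot–Jacobi identity gives
$$B_{22}\det B=M_{11}M_{33}-M_{13}M_{31}\le M_{11}M_{33}.$$
Since $M_{33}\le B_{11}B_{22}$ and $M_{11}\le B_{22}B_{33}$, the cases $i=1,3$ follow.

*Step 2: four bounds for each index.* There is no cancellation in the entries of a product of TN matrices. There is none in a product of their inverses either, because the inverses have the checkerboard sign pattern. Looking at the products and their inverses gives
$$\begin{aligned}a_i+b_i+c_i&\le\tau_1,&b_i'&\le-\mu_3,\\ a_i+b_i&\le\rho_1,&b_i'+c_i'&\le-\sigma_3,\\ b_i+c_i&\le\sigma_1,&a_i'+b_i'&\le-\rho_3,\\ b_i&\le\mu_1,&\qquad a_i'+b_i'+c_i'&\le-\tau_3.\end{aligned}$$
Add the two inequalities in each row and use Step 1:
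$$a_i+c_i\le\tau_1-\mu_3,\quad a_i+c_i'\le\rho_1-\sigma_3,\quad a_i'+c_i\le\sigma_1-\rho_3,\quad a_i'+c_i'\le\mu_1-\tau_3.\tag{5}$$

*Step 3: choosing the index.* We have $\max_i a_i=\lambda_1$ and $\max_i a_i'=-\lambda_3$. We claim that
$$S_A=\{i:a_i=\lambda_1\text{ or }a_i'=-\lambda_3\}$$
has at least two elements.

Suppose $S_A=\{i\}$. Then $a_i+a_i'>a_j+a_j'$ for $j\ne i$. In the sum
$$I=\sum_j(\operatorname{col}_jA)(\operatorname{row}_jA^{-1}),$$
the $i$-th term strictly dominates, so $a_i+a_i'=\|I\|=0$. But $(\operatorname{row}_jA^{-1})(\operatorname{col}_jA)=1$ gives $a_j+a_j'\ge0$, a contradiction.

Likewise, $S_C=\{i:c_i=\nu_1\text{ or }c_i'=-\nu_3\}$ has at least two elements. So there is an index $i\in S_A\cap S_C$. For this index, one of the inequalities (5) becomes one of the inequalities (2). ∎

**Corollary 6.** $x^{(3)}\in\mathcal L_3\setminus\mathcal L_3^+$.

*Proof.* At $x^{(3)}$, the inequalities (2) read $3\le2$, $0\le-1$, $0\le-1$ and $-1\le-2$. All four fail.

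To realize the point over $\mathbb K$, take
$$D=\operatorname{diag}(T,1,T^{-1}),\qquad X=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},\qquad X^{-1}=\begin{pmatrix}0&1&-1\\1&-1&1\\-1&1&0\end{pmatrix}.$$
Set $A=C=D^2$ and $B=D^{-1}XD^{-1}$. All six determinants have degree $0$.

The pair $(\|Y\|,\|Y^{-1}\|)$ equals $(2,1)$ for $Y=B$ and $Y=ABC=DXD$. It equals $(1,2)$ for $Y=AB=DXD^{-1}$ and $Y=BC=D^{-1}XD$. These values give exactly the spectra in $x^{(3)}$. ∎

### 3.2. Matrices realize every boundary in rank three

**Proposition 7.** $\mathcal L_3=\mathcal T_3$.

*Proof.* Let $f$ be a hive on $\Delta_3$. We construct $g$ such that $f_g=f$ on the edges of the simplex.

Multiplying each $g_i$ by $T^{t_i}$ adds the linear function $\sum t_i\alpha_i$ to $f_g$. The four face centres $e_i+e_j+e_k$ are linearly independent. So we may assume that $f$ vanishes at all four of them.

Put $u_{ij}=-f(2e_i+e_j)$ and $h_i=-f(3e_i)$. For distinct $i,j,k$, condition (R) at $\beta=e_i$ gives
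$$u_{ji}\ge0,\qquad u_{ij}\le u_{ji}+u_{ik},\qquad h_i\ge u_{ij}+u_{ik}.$$
Condition (T) says that $r_i=\min_{j\ne i}u_{ij}$ is attained at least twice. So there are $\pi(i)\ne i$ and $d_i\ge0$ such that
$$u_{i\pi(i)}=r_i+d_i,\qquad u_{ij}=r_i\quad(j\ne i,\pi(i)).$$
The preceding inequalities give
$$r_i\ge0,\qquad d_i\le u_{\pi(i)\,i},\qquad h_i\ge2r_i+d_i.$$

Choose generic vectors $v_0,\dots,v_3,w,z\in\mathbb C^3$. Define
$$y_i=T^{-r_i}\bigl(v_{\pi(i)}+T^{-d_i}w\bigr),\qquad g_i=\bigl[\,v_i,\ y_i,\ T^{r_i-h_i}z\,\bigr].$$
Then $\deg\det g_i=-h_i$, and $\deg\det(v_i,y_i,v_j)=-u_{ij}$ for $j\ne i$. It remains to show that every determinant with two columns from $g_i$ and one from $g_j$ has degree at most $-u_{ij}$.

All columns have degree at most $0$. The third column of $g_i$ has degree at most $-r_i-d_i\le-u_{ij}$. So we need only consider $\det(v_i,y_i,y)$, where $y$ is a column of $g_j$.

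If $j\ne\pi(i)$, this has degree at most $-r_i=-u_{ij}$. If $j=\pi(i)$, then
$$\det(v_i,y_i,y)=T^{-r_i}\det(v_i,v_j,y)+T^{-r_i-d_i}\det(v_i,w,y).$$
The determinant $\det(v_i,v_j,y)$ vanishes for $y=v_j$. It has degree $-u_{ji}$ for $y=y_j$, and degree at most $-u_{ji}$ for the third column of $g_j$. Since $u_{ji}\ge d_i$, both terms have degree at most $-r_i-d_i=-u_{ij}$. ∎

## 4. Rank four

Inequality (1) involves values of a hive off the edges. To exclude a 6-tuple, we must show that *every* hive with that boundary violates (1). The following lemma restricts the possible fillings.

Call the edge $ij$ *flat* if $f$ is constant on the points $ae_i+be_j\in\Delta_n$ with $a,b\ge1$.

**Lemma 8.** *If the edge $ij$ of a hive is flat and $k\ne i,j$, then the hive is constant on the points $ae_i+be_j+e_k\in\Delta_n$ with $a,b\ge1$.*

*Proof.* Let $\beta=ae_i+be_j\in\Delta_{n-2}$ with $a,b\ge1$. Then $f_\beta(ii)=f_\beta(ij)=f_\beta(jj)$. So (R) gives both $f_\beta(jk)\le f_\beta(ik)$ and the reverse inequality. These equalities link consecutive points of the row in question. ∎

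**Proposition 9.** $x^{(4)}\in\mathcal T_4\setminus\mathcal L_4$.

*Proof.* Write $b_{ij}=f(3e_i+e_j)$ and $z_{ij}=f(2e_i+2e_j)$. After subtracting a constant from $f$, the condition $\partial f=x^{(4)}$ says that $f$ vanishes at the vertices and has these edge values:

| edge $ij$ | 01 | 02 | 13 | 03 | 12 | 23 |
|---|---|---|---|---|---|---|
| $b_{ij}=b_{ji}$ | 2 | 2 | 2 | 1 | 1 | 2 |
| $z_{ij}$ | 2 | 2 | 2 | 1 | 1 | 3 |

For each $i$, the three numbers $b_{ij}$ are $2,2,1$ in some order.

*Existence of a hive.* Put $f=3$ at every point off the edges.

At $\beta=2e_i$, the three sums in (T) are $5,5,4$. At $\beta=e_i+e_j$ with $i\ne j$, they are $6$, $6$ and $z_{ij}+3\le6$. So (T) holds.

Since $f\le3$, an instance of (R) holds whenever both points on its right side are off the edges. The remaining instances are
$$0+3\le b_{ij}+b_{ik},\qquad z_{ij}+b_{ik}\le b_{ij}+3,\qquad b_{ij}+3\le z_{ij}+3,$$
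for distinct $i,j,k$. They all hold by the table. Thus $x^{(4)}\in\mathcal T_4$.

*Every hive violates (1).* Let $f$ be any hive with these edge values. Each face has at least two flat edges. By Lemma 8, the three interior points of the face opposite vertex $l$ have a common value $q_l$.

For $\{i,j,k,l\}=\{0,1,2,3\}$, condition (R) at $\beta=2e_i$ gives
$$z_{ij}+b_{ik}-b_{ij}\ \le\ q_l\ \le\ b_{ij}+b_{ik}.$$
Every face contains the edge $03$ or the edge $12$. So the upper bound gives $q_l\le3$ for all $l$. The lower bound with $(i,j,k)=(2,3,0)$ and $(3,2,1)$ then gives $q_1=q_0=3$.

At $\beta=2e_0$, the three sums in (T) are $5$, $2+q_2$ and $1+q_3$. The last is at most $4$, so $q_2=3$. At $\beta=2e_1$, they are $5$, $1+q_2$ and $2+q_3$, so $q_3=3$.

Hence $\varphi(012)=\varphi(013)=3$. The left side of (1) is $0+0+3+3+3=9$. The right side is $2+2+1+1+2=8$. By Theorem 3(a), $x^{(4)}\notin\mathcal L_4$. ∎

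## 5. Passing to all higher ranks

Adding a direct summand could make an unrealizable 6-tuple realizable. We choose a summand that can be removed again from any realization, preserving total nonnegativity.

Let $x\in\mathbb R^{6n}$ be a 6-tuple of nonincreasing vectors, and let $N>0$ bound the absolute values of its entries. Define
$$x^\sharp=\bigl((\lambda,-N),\ (3N,\mu),\ (\nu,-N),\ (2N,\rho),\ (2N,\sigma),\ (N,\tau)\bigr).$$

**Proposition 10.**

1. *$x\in\mathcal L_n$ if and only if $x^\sharp\in\mathcal L_{n+1}$.*
2. *$x\in\mathcal L_n^+$ if and only if $x^\sharp\in\mathcal L_{n+1}^+$.*
3. *If $x\in\mathcal T_n$, then $x^\sharp\in\mathcal T_{n+1}$.*

*Proof of 1 and 2.* For the forward implications, take the direct sum with the scalar triple $(T^{-N},T^{3N},T^{-N})$.

Conversely, let $(A,B,C)$ realize $x^\sharp$. In case 2, take the triple to be TN. In case 1, use the Smith form to make $B$ diagonal, absorbing the two outer factors into $A$ and $C$.

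*Choosing pivots.* Pick $p,q$ with $\deg B_{pq}=3N$. In both cases, there is no cancellation in the entries of $AB$ or $BC$. Since $\|AB\|=\|BC\|=2N$, we get
$$\|\operatorname{col}_pA\|\le-N,\qquad\|\operatorname{row}_qC\|\le-N.$$
Both are equalities, because $\|A^{-1}\|=\|C^{-1}\|=N$. Choose entries $a=A_{op}$ and $c=C_{qr}$ of degree $-N$.

Let $\bar A,\bar B,\bar C$ be the Schur complements of $A_{op},B_{pq},C_{qr}$. For the next computation, move each of $o,p,q,r$ to the first position in its index set, keeping the other indices in order.

*Splitting $A$ and $C$.* In block form,
$$A=\begin{pmatrix}a&u\\v&*\end{pmatrix}=\begin{pmatrix}1&0\\v/a&I\end{pmatrix}\begin{pmatrix}1&u\bar A^{-1}\\0&I\end{pmatrix}\begin{pmatrix}a&0\\0&\bar A\end{pmatrix}.$$
The vector $v/a$ has entries in $\mathcal O$. The upper right block of $A^{-1}$ is $-a^{-1}u\bar A^{-1}$, so $\|A^{-1}\|=N$ shows that $u\bar A^{-1}$ also has entries in $\mathcal O$. Thus
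$$A\in GL_{n+1}(\mathcal O)\operatorname{diag}(a,\bar A).$$
The transposed argument gives $C\in\operatorname{diag}(c,\bar C)\,GL_{n+1}(\mathcal O)$. We may therefore replace $A$ and $C$ by these block diagonal matrices without changing the six spectra. In particular, $\operatorname{sp}\bar A=\lambda$ and $\operatorname{sp}\bar C=\nu$.

*The other four spectra.* After this replacement, the upper left entries of $B,AB,BC,ABC$ have degrees $3N,2N,2N,N$. Each has the largest degree in its matrix. The corresponding Schur complements are
$$\bar B,\qquad\bar A\bar B,\qquad\bar B\bar C,\qquad\bar A\bar B\bar C.$$
By (3), the triple $(\bar A,\bar B,\bar C)$ realizes $x$. This proves 1.

*Signs.* In case 2, return to the original ordering of the indices and put $E_p=\operatorname{diag}(\operatorname{sgn}(i-p))_{i\ne p}$. For $I\not\ni p$ and $J\not\ni q$ of equal size, the Schur determinant formula gives
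$$\det(E_p\bar BE_q)_{I,J}=\frac{\det B_{I\cup\{p\},\,J\cup\{q\}}}{B_{pq}}\ge0.$$
The same argument applies to $A$ and $C$. So $(E_o\bar AE_p,\ E_p\bar BE_q,\ E_q\bar CE_r)$ is a TN triple. The inner sign matrices cancel in products, so this triple also realizes $x$. ∎

*Proof of 3.* We use two results from [Mu, Theorems 6.4 and 6.13].

- A real function on $\Delta_n$ is M-concave if and only if, for all $\beta$ and all $\{i,j\}\cap\{k,l\}=\emptyset$,
$$f_\beta(ij)+f_\beta(kl)\le\max\{f_\beta(ik)+f_\beta(jl),\ f_\beta(il)+f_\beta(jk)\}.$$
- The supremal convolution of M-concave functions with finite domains is M-concave.

With four distinct indices, the displayed condition is (T). With three, it is (R). With two, it is a sum of two instances of (R). So hives are exactly the M-concave functions on $\Delta_n$.

Let $f$ be a hive with $\partial f=x$, and put $(t_0,t_1,t_2,t_3)=(0,-N,2N,N)$. Every function on $\Delta_1$ is M-concave. Hence
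$$f^\sharp(\alpha)=\max_{i:\,\alpha_i>0}\bigl(f(\alpha-e_i)+t_i\bigr)$$
is a hive on $\Delta_{n+1}$. Along the edge $ij$, the convolution inserts $t_j-t_i$ into the nonincreasing list of differences of $f$. So $\partial f^\sharp=x^\sharp$. ∎

**Proof of Theorem 1.** The inclusions were proved in §2. All three sets coincide trivially for $n=1$, and by [ABGL, Appendix A] for $n=2$. Proposition 7 gives $\mathcal L_3=\mathcal T_3$.

Applying Proposition 10 repeatedly to $x^{(3)}$ gives a point of $\mathcal L_n\setminus\mathcal L_n^+\subseteq\mathcal L_n\setminus\mathcal P_n$ for every $n\ge3$. Applying it to $x^{(4)}$ gives a point of $\mathcal T_n\setminus\mathcal L_n$ for every $n\ge4$. ∎

## 6. The multiplicative problem

The sets $\mathcal T_n$ and $\mathcal L_n$ are invariant under positive dilations; for $\mathcal L_n$, substitute $T\mapsto T^c$. So it suffices to prove the distance statements for $s=1$.

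### 6.1. Proof of Theorem 2(a)

The case $n=1$ is trivial, so let $n\ge2$. Let $x\in\mathcal M_n(1)$ come from $A,B,C$. Put $g=(I,A,AB,ABC)$ and expand
$$\det\Bigl(\sum_i y_i\,g_ig_i^*\Bigr)=\sum_{\alpha\in\Delta_n}\binom n\alpha D(\alpha)\,y^\alpha.$$
The numbers $D(\alpha)$ are mixed discriminants of positive definite matrices, so they are positive. Put $F=\frac12\log D$.

*The boundary of $F$ is close to $x$.* The number $D((n-k)e_i+ke_j)/|\det g_i|^2$ is the average of the $\binom nk$ products of $k$ squared singular values of $g_i^{-1}g_j$. It lies between $\binom nk^{-1}$ times the largest product and the largest product. Hence
$$\|\partial F-x\|_\infty\le\tfrac n2\log2.\tag{6}$$

*$F$ nearly satisfies (R) and (T).* Fix $\beta$ and put $H_{ij}=D(\beta+e_i+e_j)$. Alexandrov's inequality for mixed discriminants says that
$$(u^{\mathsf T}Hv)^2\ge(u^{\mathsf T}Hu)(v^{\mathsf T}Hv)\qquad(u,v\in\mathbb R^4_{\ge0}).$$
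It holds in this Hermitian setting because the determinant above is stable, and hence Lorentzian [BH, Proposition 2.2].

Take $u=ae_i+a^{-1}e_j$ and $v=ce_k+c^{-1}e_l$ with $a,c>0$. The indices need not be distinct. Then
$$2\sqrt{H_{ij}H_{kl}}\le acH_{ik}+\frac{H_{jl}}{ac}+\frac acH_{il}+\frac caH_{jk}.$$
Minimizing independently over $ac$ and $a/c$ gives
$$\sqrt{H_{ij}H_{kl}}\le\sqrt{H_{ik}H_{jl}}+\sqrt{H_{il}H_{jk}}.$$
This is a known inequality for Lorentzian matrices; compare [BHKL]. It shows that $F$ satisfies (R) up to an error of $\log2$, and that the two largest sums in (T) differ by at most $\log2$.

*Rounding to a hive.* For each $\beta$, label the three linear forms in (T) so that $S_1(F)\ge S_2(F)\ge S_3(F)$. Let $Qf\le0$ be the system consisting of (R) and, for each $\beta$, the inequalities
$$S_1(f)\le S_2(f),\qquad S_2(f)\le S_1(f),\qquad S_3(f)\le S_2(f).$$
This system has $m=|\Delta_n|$ variables. All its solutions are hives, and $0$ is a solution. Also $QF\le(\log2)\mathbf 1$.

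We use the sensitivity theorem [Sc, Theorem 10.5] in the following form. Suppose the entries of the inverses of all nonsingular submatrices of $Q$ have absolute value at most $\gamma$. If $QF\le b'$ and $Qf\le b''$ is feasible, then the latter system has a solution within $m\gamma\|b'-b''\|_\infty$ of $F$.

The rows of $Q$ are integer vectors of Euclidean length $2$. By Cramer's rule and Hadamard's inequality, we can take $\gamma=2^{m-1}$. So there is a hive $f$ with $\|F-f\|_\infty\le m2^{m-1}\log2$. Together with (6), this gives
$$\|\partial f-x\|_\infty\le\bigl(m2^m+\tfrac n2\bigr)\log2\le m2^m.$$

*Optimality of the order.* Since $\mathcal T_n$ is a closed cone, it suffices to find one point of $\mathcal M_n(1)$ outside it. Let $R$ be the plane rotation by $\pi/4$, and take
$$g_i=\bigl(R^i\operatorname{diag}(2,\tfrac12)\bigr)\oplus I_{n-2}.$$
The logarithmic singular values of $g_i^{-1}g_j$ have the form $(d_{ij},0,\dots,0,-d_{ij})$. The squared Frobenius norm of its $2\times2$ block is $2\cos^2\theta+(16+\frac1{16})\sin^2\theta$, where $\theta=(j-i)\pi/4$. Hence
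$$d_{02}=d_{13}>d_{01}=d_{12}=d_{23}=d_{03}.$$
For $n=2$, this violates (T).

For $n\ge3$, suppose a hive $f$ has this boundary, normalized to vanish at the vertices. All its edges are flat. By Lemma 8, for $\{i,j,k,l\}=\{0,1,2,3\}$, the value $q_l=f((n-2)e_i+e_j+e_k)$ depends only on $l$.

Condition (T) at $\beta=(n-2)e_i$ says that $\max_{j\ne i}(d_{ij}+q_j)$ is attained at least twice. Choose $j$ with $q_j$ largest, and let $i\equiv j+2\pmod4$. Then the maximum is attained only at $j$, a contradiction. ∎

### 6.2. Proof of Theorem 2(b)

For a complex matrix $X$, the product of the $k$ largest singular values is the operator norm of $\bigwedge^kX$. Therefore
$$0\le\sum_{i\le k}\log\operatorname{sing}_i(X)-\max_{|I|=|J|=k}\log|\det X_{I,J}|\le\log\binom nk.\tag{7}$$

Let $V\subset GL_n(\mathbb C)^3$ be the dense Zariski open set on which all minors of the six products are nonzero. By resolution of singularities [Hi], $V$ has a smooth projective compactification whose boundary is a simple normal crossings divisor.

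Cover this compactification by finitely many closed unit polydiscs in holomorphic charts with the following properties. In each chart, $V$ is given by $z_1\cdots z_r\ne0$ for some $r\ge0$. Each minor $h$ has the form
$$h=z^{w(h)}\varepsilon_h(z),\qquad w(h)\in\mathbb Z^r,$$
where $\varepsilon_h$ is holomorphic and nonzero on a neighbourhood of the closed polydisc.

For each chart, define $\Phi:\mathbb R^r_{\ge0}\to\mathbb R^{6n}$ as follows. For each of the six products, the $k$-th partial sum of the corresponding component of $\Phi(u)$ is
$$\max_h\bigl(-\langle w(h),u\rangle\bigr),$$
where $h$ ranges over the $k\times k$ minors of that product. The map $\Phi$ is linear, with integer coefficients, on each cone of a finite rational subdivision. So the union $\Sigma$ of the images of these maps is a finite union of closed rational polyhedral cones.

The functions $\log|\varepsilon_h|$ are bounded. By (7), the logarithmic singular values at a point $z\in V$ of the polydisc differ from
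$$\Phi(-\log|z_1|,\dots,-\log|z_r|)$$
by a uniformly bounded amount. Every $u\in\mathbb R^r_{\ge0}$ occurs in this way. Since $V$ is dense and singular values are continuous, the Hausdorff distance between $\mathcal M_n(1)$ and $\Sigma$ is finite. It remains to prove $\Sigma=\mathcal L_n$.

Let $x\in\mathcal L_n$, and evaluate a realizing triple at $T=e^t$ for large $t$. By (7), we obtain points $tx+O(1)$ of $\mathcal M_n(1)$. Hence $\operatorname{dist}(x,\Sigma)=O(1/t)$, and so $x\in\Sigma$.

Conversely, let $x=\Phi(u)$. In the corresponding chart, put $z_i=T^{-u_i}$ for $i\le r$, and set the other coordinates to $0$. As $T\to\infty$, each minor $h$ is asymptotic to a nonzero multiple of $T^{-\langle w(h),u\rangle}$.

The entries of $A,B,C$ are among these minors. Expand their factors $\varepsilon_h$ in Taylor series at the limit point of the curve. For any $K$, this approximates each entry by a finite sum of real powers of $T$, with error $O(T^{-K})$. The entries grow at most polynomially in $T$. So for large $K$, replacing them by these finite sums leaves the leading term of every minor of every product unchanged. The resulting triple over $\mathbb K$ realizes $x$. ∎
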